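\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Rare Resonances at the Edge:\\
Extent of the disorder-dominated phase at filling $\nu=2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In existing theory, weak disorder drives the $\nu=2/3$ edge to its quantized
fixed point only if the inter-mode repulsion exceeds a threshold, at which the
tunnelling operator has dimension $\Delta=3/2$. We show that rare resonant
impurities, which appear at no order of perturbation theory, destabilize the
non-quantized phase for all $\Delta<2$. Since $\Delta=2$ is the non-interacting
edge, the threshold disappears. The transition controlled by these impurities
has critical conductance $4/3$ in place of $1$. An exact formula shows that
disorder of any strength lowers the conductance, so the flow cannot return to
$\Delta\ge2$. The resonances also change the low temperature equilibration rate
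from $T^{2\Delta-2}$ to $T^{2-2/\Delta}$.
\end{abstract}

\maketitle

Edge states give a simple account of the quantized Hall effect as long as all
the modes on an edge travel the same way. At filling $\nu=2/3$ they do not
\cite{MacDonald,Wen}. The Kubo conductance of a clean edge is then
$G=2\Delta/3$, in units of $e^2/h$, where $\Delta\ge1$ depends on the
interaction between the two modes. Kane, Fisher and Polchinski (KFP) showed how
random tunnelling between the modes restores quantization \cite{KFP}. They found
a stable and exactly soluble fixed line at $\Delta=1$, with $G=2/3$ and an
upstream neutral mode. Upstream neutral transport has since been observed
\cite{Bid}. They also found that weak disorder is irrelevant unless
$\Delta<3/2$. A non-interacting edge has $\Delta=2$, so a sizeable repulsion
seems to be required, and weakly disordered edges with $\Delta>3/2$ were
assigned to a second phase with a non-universal zero temperature conductance.
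This criterion has been extended to other fillings \cite{KF95,Haldane,MooreWen},
underlies the theory of finite samples \cite{PGM}, and remains in use
\cite{Bollmann}. It rests, however, on an expansion in the strength of the
disorder. Does the phase with $3/2<\Delta<2$ really exist?

In this letter we show that it does not. A strong impurity can be resonant, in
the sense that it reverses the neutral current down to arbitrarily low
frequency. The detuning from resonance is a single complex number. Because the
edge is chiral, ordinary weak tunnelling nearby adds to this number, which
therefore has a nonzero probability density at the origin. The number of
resonant impurities per wavelength then grows at low frequency whenever
$\Delta<2$, however weak the disorder. We obtain this instability, and the
critical behavior at $\Delta=2$, from an expansion in the density of resonances.
We then derive an exact formula for $G$ at arbitrary disorder strength. It shows
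that an edge starting at $\Delta\le2$ can never reach the surviving part of the
clean fixed line, and it excludes a fixed point with finite scattering. To
conclude that the flow ends on the KFP line we need one further assumption,
which is stated below.

Our counting of rare defects follows the weak link, or ``scratched XY'', theory
of one dimensional superfluids \cite{Pollet,Yao}, which grew out of
Ref.~\cite{Altman}. There the distribution of weak links has a non-universal
exponent, and they matter only at strong disorder. The strong coupling limit of
individual contacts between $\nu=1$ and $\nu=1/3$ edges is also known
\cite{Chamon,Ponomarenko,PGM}. The new point is that at a $\nu=2/3$ edge this
limit is reached with a probability whose exponent is {\it universal}.

We use the model of Ref.~\cite{KFP}. A downstream mode $\phi_1$ and an upstream
mode $\phi_2$, like the edges of $\nu=1$ and $\nu=1/3$ fluids, have velocities
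$v_1$, $v_2$ and a density interaction $v_{12}$. The charge field
$\phi_\rho=\sqrt{3/2}\,(\phi_1-\phi_2)$ and the tunnelling phase
$\theta=\phi_1-3\phi_2$ are combinations of the normal modes $\phi_\pm$,
\begin{equation}
\phi_\rho=\cosh\gamma\,\phi_++\sinh\gamma\,\phi_- ,\qquad
\theta=\sqrt2\,(\sinh\gamma\,\phi_++\cosh\gamma\,\phi_-),
\end{equation}
and the Euclidean action is
\begin{equation}
S=\frac1{4\pi}\sum_\pm\int dx\,d\tau\;
\partial_x\phi_\pm(\pm i\partial_\tau+v_\pm\partial_x)\phi_\pm
+\int dx\,d\tau\,\big[\xi(x)e^{i\theta}+c.c.\big].
\label{S}
\end{equation}
Here $\xi$ is complex and gaussian, with
$\overline{\xi^*(x)\xi(x')}=W\delta(x-x')$. The dimension of $e^{i\theta}$ is
\begin{equation}
\Delta=\cosh2\gamma=\frac{2-\sqrt3\,c}{\sqrt{1-c^2}},\qquad
c=\frac{2v_{12}}{\sqrt3\,(v_1+v_2)},
\end{equation}
with $|c|<1$ for stability. The KFP criterion $\Delta<3/2$ requires
$0.34<c<0.98$, whereas $\Delta<2$ holds for $0<c<4\sqrt3/7\approx0.99$.

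The difference between $v_+$ and $v_-$ can be removed. Each term of the
expansion in $\xi$ is a product of powers of $\tau_{ij}\mp ix_{ij}/v_\pm$,
integrated over the $\tau_i$ at fixed $x_i$. The contour shift
$\tau_i\to\tau_i+ix_i(v_+^{-1}-v_-^{-1})/2$ crosses no singularity, and replaces
both velocities by their harmonic mean $u$. We therefore set $v_\pm=u$. The
cutoff is imposed after this step, by smearing $\theta$ in the tunnelling term
over a length $a$. We write $\Lambda=u/a$ and take $\hbar=k_B=1$.

At zero temperature and Matsubara frequency $\omega>0$ the Kubo conductance is
\begin{equation}
G(\omega)=\frac{2\omega}{3\pi}\,
\overline{\langle|\phi_\rho(0,\omega)|^2\rangle}.
\end{equation}
For $W=0$ the propagator of $\phi_\pm$ is $(2\pi/\omega)e^{-\omega|x|/u}$ for
$\pm x>0$ and vanishes on the other side \cite{statistics}. Thus
$D_{\rho\rho}(0)=\pi\Delta/\omega$, which gives $G=2\Delta/3$, and
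\begin{equation}
D_{\rho\theta}(x)=\frac{\pi}{\omega}\sqrt{2(\Delta^2-1)}\;e^{-\omega|x|/u},
\qquad
D_{\theta\theta}(x)=\frac{2\pi}{\omega}(\Delta-{\rm sgn}\,x)\,e^{-\omega|x|/u}.
\label{D}
\end{equation}
Weak disorder obeys $dW/d\ell=(3-2\Delta)W$ \cite{Giamarchi,KFP}, with
$\ell=\ln(\Lambda/\omega)$. The range $1<\Delta<3/2$ is thus already unstable,
and in discussing resonances we take $3/2\le\Delta<4$.

Consider a rare fluctuation in which $\xi$ is very large over a core of size
$a$ at the origin. This gives a potential $-V\cos[\theta(0)-\theta_0]$. For
$V\to\infty$ the phase is pinned, $\theta(0^+)+\theta(0^-)=2\theta_0$. The
neutral current $\partial_\tau\theta$ then changes sign across the impurity,
while the charge current is continuous. The pinned theory is again gaussian, and
its local propagators follow by subtracting
$D_{\alpha\theta}(x)D_{\theta\alpha}(-x)/D_{\theta\theta}(0)$ from
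$D_{\alpha\alpha}(0)$. At a distance $x$ from the impurity we find
\begin{eqnarray}
\langle|\theta(x,\omega)|^2\rangle&=&\frac{2\pi}{\omega}
\Big[\Delta-\Big(\Delta-\frac1\Delta\Big)e^{-2\omega|x|/u}\Big],
\label{pinned}\\
\delta G&=&-\frac23\Big(\Delta-\frac1\Delta\Big)e^{-2\omega|x|/u}.
\label{dG1}
\end{eqnarray}
By (\ref{pinned}), the jump $\tilde\theta=[\theta(0^+)-\theta(0^-)]/2$ has
propagator $2\pi/\Delta\omega$, so $e^{in\tilde\theta}$ has dimension
$n^2/\Delta$. At finite $V$, phase slips between the minima of the cosine add a
term \cite{Schmid,KF92,Chamon}
\begin{equation}
S_t=\Lambda\int d\tau\,\big(t\,e^{i\tilde\theta}+c.c.\big).
\label{St}
\end{equation}
The core contributes an amplitude $t_0$, which tends to zero as $V\to\infty$.
For $\Delta<4$ there is no other relevant perturbation that conserves charge.
Higher harmonics are irrelevant, as are operators with gradients, except for the
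densities, which only shift phases. The amplitude grows as
\begin{equation}
\frac{dt}{d\ell}=\Big(1-\frac1\Delta\Big)t .
\label{tflow}
\end{equation}
Below the energy $E\sim\Lambda|t|^{\Delta/(\Delta-1)}$ it pins $\tilde\theta$,
and the impurity heals and becomes transparent. We call $t=0$ a resonance.

How probable is a small value of $t$? In a quantum wire the corresponding phase
slip carries an electron across a barrier. No scatterer on one side of the
barrier can do this, so a small amplitude requires a large barrier. The chiral
edge is different, because
\begin{equation}
[\theta(x),\theta(x')]=-2\pi i\,{\rm sgn}(x-x').
\end{equation}
The operator $e^{i\theta(x)}$ creates a kink of height $4\pi$ in $\theta$. A slip
$\theta_0\to\theta_0+2\pi$ changes the matching condition at the impurity by the
same $4\pi$. Thus ordinary tunnelling near a pinned impurity {\it is} a phase
slip, and can interfere with $t_0$.

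To find its amplitude we exponentiate (\ref{pinned}), using
$\int_0^\infty d\omega\,(1-\cos\omega\tau)e^{-\omega s}/\omega
=\frac12\ln(1+\tau^2/s^2)$. For $|x|\gg a$ and $\Lambda\tau\gg1$,
\begin{equation}
\langle e^{i\theta(x,\tau)}e^{-i\theta(x,0)}\rangle\propto
(\Lambda\tau)^{-2\Delta}\big[1+(u\tau/2x)^2\big]^{\Delta-1/\Delta}.
\end{equation}
At long times this equals $w(x)^2(\Lambda\tau)^{-2/\Delta}$, with
$w(x)=(a/2|x|)^{\Delta-1/\Delta}$. At low energy $e^{i\theta(x)}$ therefore
reduces to $w(x)e^{i\theta_0\pm i\tilde\theta}$ for $\pm x>0$, up to a constant
factor. To linear order the total amplitude in (\ref{St}) is
\begin{equation}
t=t_0+\frac{e^{i\theta_0}}{\Lambda}\int_b^\infty dx\,w(x)\xi(x)
+\frac{e^{-i\theta_0}}{\Lambda}\int_{-\infty}^{-b}dx\,w(x)\xi^*(x),
\label{t}
\end{equation}
where $b$ is a few times $a$. The last two terms form a complex gaussian
variable which is independent of the core. Its variance,
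$\sigma^2=W\Lambda^{-2}\int_{|x|>b}w^2dx$, is finite since
$2(\Delta-1/\Delta)\ge5/3$. For a given core, the probability density of $t$ at
the origin of the complex plane is then
\begin{equation}
p(0)=\frac{1}{\pi\sigma^2}\,e^{-|t_0|^2/\sigma^2}>0 .
\end{equation}
Gaussian disorder contains cores with $|t_0|<\sigma$ at a nonzero density. For
these cores the corrections to (\ref{t}) are small at small $W$. They can
displace a simple zero of $t$, but cannot remove it. The number of impurities
per unit length with $|t|<r$ is thus proportional to $r^2$ at small $r$, and the
number with healing energy below $E$ is
\begin{equation}
N(E)=N_0\,(E/\Lambda)^{2-2/\Delta},\qquad N_0>0 .
\label{N}
\end{equation}
For weak disorder $N_0$ is exponentially small in $1/W$, and is missed at every
order of perturbation theory. The exponent, though, does not depend on $W$.

The same result holds for any value of $W$ at which the edge is supposed to flow
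to the clean line, with $\Delta$ now the renormalized value. The disorder
contains, at a nonzero density, long stretches which are nearly clean apart from
one strong core. The junctions at the ends of such a stretch are generic, and
heal at an energy which does not depend on its length. The core then
imposes the pinned condition on the renormalized liquid, and $t$ can be tuned
through zero as in (\ref{t}).

Nor is (\ref{N}) special to our cutoff. Suppose instead that tunnelling is
pointlike, and that the interaction which takes the edge away from $\Delta=1$
has a finite range. A scatterer much shorter than this range acts on the neutral
mode exactly as an $SU(2)$ rotation $U$ \cite{KFP,PGM}. It reverses the neutral
current when $U_{11}=0$, which now occurs at finite strength, and nearby
$t\propto U_{11}$. Any smooth positive distribution on $SU(2)$ gives $U_{11}$ a
nonzero density at the origin, and we recover (\ref{N}).

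The importance of the resonances at frequency $\omega$ is measured by the number
which have not healed within one wavelength,
\begin{equation}
y(\omega)=\frac{u}{\omega}N(\omega)=aN_0\,(\Lambda/\omega)^{2/\Delta-1}.
\label{y}
\end{equation}
While $y\ll1$ they scatter independently. For a single impurity write
$\langle|\tilde\theta(\omega)|^2\rangle=(2\pi/\Delta\omega)R(\omega/E)$. The
function $R\ge0$ is the normalized conductance of a Luttinger liquid with
parameter $1/\Delta$ and one barrier \cite{KF92}. It tends to 1 for
$\omega\gg E$. For $\omega\ll E$ the leading irrelevant operators,
$(\partial_\tau\theta)^2$ and $e^{i\theta}$, give terms of order $\omega/E$ and
$(\omega/E)^{2\Delta-2}$. Since (\ref{St}) couples only to $\tilde\theta$, the
conductance is a linear function of $R$. It is given by (\ref{dG1}) at $R=1$,
and by the clean value at $R=0$, where the fields are continuous. Hence
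(\ref{dG1}) is simply multiplied by $R$. Summing over positions and healing
energies,
\begin{equation}
\delta G(\omega)=-\frac23\Big(\Delta-\frac1\Delta\Big)\frac u\omega
\int dN(E)\,R(\omega/E).
\label{dG}
\end{equation}
For $\Delta<2$ the integral converges at both ends, and gives
\begin{equation}
\delta G(\omega)=-C\,y(\omega)\propto-\omega^{1-2/\Delta},
\label{main}
\end{equation}
with $C=\frac23(\Delta-1/\Delta)\,\alpha\int_0^\infty dz\,z^{-\alpha-1}R(z)>0$
and $\alpha=2-2/\Delta$. The correction diverges as $\omega\to0$, and is of
order one at $\omega^*\sim\Lambda(aN_0)^{\Delta/(2-\Delta)}$. There a typical
wavelength contains a strong scatterer, so the divergence is not an artifact of
averaging. We conclude that {\it the clean fixed line is unstable for all}
$1<\Delta<2$. Notice that the eigenvalue $2/\Delta-1$ exceeds the perturbative
one, $3-2\Delta$, by $2(\Delta-1)^2/\Delta$.

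At $\Delta=2$ the resonances are marginal, and (\ref{St}) can be solved with
free fermions \cite{Guinea,KF92}. The current is bilinear in two Majorana
fields. One passes freely, and the other scatters with amplitude
$(\epsilon-iE)/(\epsilon+iE)$. The average of this amplitude over
$0<\epsilon<\omega$ is $2R-1$ at real frequency $\omega$. On the Matsubara axis
this becomes
\begin{equation}
R=1-\frac E\omega\ln\Big(1+\frac\omega E\Big).
\end{equation}
With $N=yE/u$, Eq.~(\ref{dG}) gives $\delta G=-\frac12y\ln(\Lambda/\omega)$. The
logarithm comes from the many healed impurities with $E\gg\omega$. These act
through a quadratic term in the action, and so renormalize $\Delta=3G/2$.
Meanwhile (\ref{tflow}) dilutes the flat distribution of the unhealed impurities
at the rate $2(1-1/\Delta)$, and rescaling $x$ restores one power. Near
$\Delta=2$ the flow equations, to linear order in $y$, are thus
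\begin{equation}
\frac{dy}{d\ell}=\Big(\frac2\Delta-1\Big)y,\qquad
\frac{d\Delta}{d\ell}=-\frac34\,y .
\label{RG}
\end{equation}
These are of Kosterlitz-Thouless form. They agree with the scratched XY flows
\cite{Pollet,Yao}, in which the weakest link in a length $L$ scales as
$L^{\zeta-1}$, at the particular value $\zeta=1/2$. The separatrix is
$y=(\Delta-2)^2/3$. Along it $\Delta=2+4/\ell$ and $y\propto\ell^{-2}$, so that
terms of order $y^2$ are negligible. At the transition
\begin{equation}
G(\omega)=\frac43+\frac{8}{3\ln(\Lambda/\omega)},
\label{crit}
\end{equation}
in place of the critical value $G^*=1$ found by KFP. For $\Delta>2$ both weak
disorder and the resonances are irrelevant. We have found no more dangerous
defect, but have not classified them all. Such a defect could move the
transition to still larger $\Delta$, but would not restore stability below
$\Delta=2$.

Could the flow pass through strong coupling and return to the clean line at
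$\Delta\ge2$? Perturbation theory cannot decide this, but an exact argument can.
Let $H_1(x)=\xi e^{i\theta}+c.c.$, and let $I(x)=\partial H_1/\partial\theta$ be
the tunnelling current. The action (\ref{S}) is gaussian apart from a function
of $\theta$. Two integrations by parts therefore give, for every realization of
the disorder,
\begin{eqnarray}
\langle|\phi_\rho(0,\omega)|^2\rangle&=&D_{\rho\rho}(0)
-\int dx\,dx'\,D_{\rho\theta}(x)\,{\cal T}(x,x';\omega)\,D_{\rho\theta}(x'),
\label{Tmat}\\
{\cal T}(x,x';\omega)&=&-\langle H_1(x)\rangle\,\delta(x-x')-\chi(x,x';\omega),
\end{eqnarray}
where $\chi$ is the connected correlation function of $I$ in the full theory. At
zero frequency ${\cal T}$ is the second derivative of the ground state energy
with respect to a static phase shift $\xi\to\xi e^{i\beta(x)}$. This shift
leaves the distribution of $\xi$ unchanged, a statistical symmetry familiar from
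random field problems \cite{Schulz}. Hence $\overline{{\cal T}(x,x';0)}=0$, and
on average ${\cal T}(\omega)=\chi(0)-\chi(\omega)$.

Since $D_{\rho\theta}$ is real, (\ref{Tmat}) involves only the Hermitian
operator $F=\int dx\,e^{-\omega|x|/u}I(x)$. In terms of the exact excitation
energies $\epsilon_n$,
\begin{equation}
\chi_F(0)-\chi_F(\omega)=\sum_{n\ne0}
\frac{2|\langle n|F|0\rangle|^2}{\epsilon_n}\,
\frac{\omega^2}{\omega^2+\epsilon_n^2}.
\end{equation}
The weights $2|\langle n|F|0\rangle|^2/\epsilon_n$ are positive, and their sum is
$\chi_F(0)$. The vanishing of $\overline{{\cal T}(0)}$ fixes the average of this
sum to be $u{\cal E}/\omega$, where ${\cal E}=-\overline{\langle H_1\rangle}$ is
positive for $W>0$. After averaging and normalizing, the weights define a
probability distribution $d\mu_\omega(\epsilon)$. Inserting (\ref{D}), we obtain
\cite{smear}
\begin{equation}
G(\omega)=\frac23\left[\Delta-2\pi(\Delta^2-1)\,u{\cal E}
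\int\frac{d\mu_\omega(\epsilon)}{\omega^2+\epsilon^2}\right].
\label{exact}
\end{equation}
Here $\Delta$ is the {\it bare} dimension, and $W$ is arbitrary.

Equation (\ref{exact}) has two consequences. First, every scattering process
lowers $G$. The second moment of $\mu_\omega$ is
$\overline{\langle[F,[H,F]]\rangle}/\overline{\chi_F(0)}$, with $H$ the full
Hamiltonian. Numerator and denominator are both proportional to $1/\omega$, so
the moment stays bounded as $\omega\to0$. By convexity the integral in
(\ref{exact}) then stays above a positive constant, and
\begin{equation}
G(\omega\to0)<\frac23\Delta\qquad{\rm for\ all\ }W>0,\ \Delta>1 .
\end{equation}
An edge with bare $\Delta\le2$, including the non-interacting one, has $G<4/3$
at every disorder strength. It cannot end on the clean line at $\Delta\ge2$, and
we have seen that it cannot end at $1<\Delta<2$.

Second, $G\ge0$ requires $\int d\mu_0(\epsilon)/\epsilon^2$ to be finite, where
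$\mu_0$ is the limiting distribution for the total tunnelling current
$\int I\,dx$. The total electric current changes only through tunnelling, at a
rate proportional to $\int I\,dx$. Thus $d\mu_0/\epsilon^2$ is proportional to
the dissipative conductivity ${\rm Re}\,\sigma(\epsilon)\,d\epsilon$, and this is
an optical sum rule. A scale invariant fixed point at which the charged modes
scatter with finite probability per wavelength would have
${\rm Re}\,\sigma\propto1/\epsilon$. It would violate the sum rule, and is
excluded.

This leaves fixed points at which the current is conserved at low energy. We
assume that these are described by the quadratic part of (\ref{S}) with
renormalized parameters, as are all the fixed points considered by KFP. Then
only $\Delta=1$ survives, and {\it every edge with} $\Delta\le2$ {\it and} $W>0$
{\it has} $G=2/3$. This last step is not a proof, since we have not ruled out a
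ballistic fixed point with a different set of gapless modes. A simple limit
shows, though, why resonances favor $\Delta=1$. Suppose that every impurity has
$t=0$. Undoing the reversal of $\theta$ at each of them gives a quadratic theory
in which $\gamma$ changes sign at random points. The coupling between the charge
and neutral modes is then a random perturbation with zero mean and dimension 2,
which is irrelevant.

The resonances should be visible in the temperature dependence of the
equilibration length $\ell_{eq}$. At $T>0$ a sufficiently long sample has
conductance $2/3$ in either phase \cite{KF95,PGM}, and perturbation theory gives
$\ell_{eq}^{-1}\propto T^{2\Delta-2}$ for the length required \cite{KFP}. But
each impurity with $E<T$ has an inter-mode conductance of order $e^2/h$, while
for $E\gg T$ this conductance falls as $(T/E)^{2\Delta-2}$. The sum over the
distribution (\ref{N}) is therefore dominated by $E\sim T$, and as long as
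$y(T)\ll1$,
\begin{equation}
\ell_{eq}^{-1}\sim N(T)\propto T^{2-2/\Delta}.
\label{leq}
\end{equation}
The exponent is smaller than the perturbative one by a factor of $\Delta$. For
$2<\Delta<4$ Eq.~(\ref{leq}) is thus the leading behavior as $T\to0$. At
$\Delta=2$ one impurity has conductance
$\frac12\int d\epsilon\,(-\partial f/\partial\epsilon)\,
\epsilon^2/(\epsilon^2+E^2)$, with $f$ the Fermi function \cite{KF92,Chamon}.
Integrating over $E$ gives an inter-mode conductance per unit length
\begin{equation}
g=\frac{\pi\ln2}{2}\,\frac{yT}{u}\,\frac{e^2}{h}.
\end{equation}
Apart from the slow flow (\ref{RG}) of $y$, this is linear in $T$, rather than
quadratic. For weak gaussian disorder $N_0$ is so small that the perturbative
law will hold over a very wide range. The effect should be sought in edges with
dilute strong scatterers, for which $N_0$ need not be small. A single resonance
could be located by adjusting two gate voltages, one for each real component of
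$t$.

In conclusion, rare resonant impurities eliminate the non-quantized phase of the
$\nu=2/3$ edge throughout the range $\Delta<2$. No threshold repulsion is needed
to leave the clean fixed line, and a non-quantized Luttinger liquid must have
$G\ge4/3$. The argument uses the fact that the tunnelling operator has unit
conformal spin, so that one tunnelling event is one phase slip. Other
hole-conjugate edges, such as $\nu=3/5$, share this property, and their phase
diagrams should be re-examined.

\begin{thebibliography}{99}

\bibitem{MacDonald} A.H. MacDonald, Phys. Rev. Lett. {\bf 64}, 220 (1990).

\bibitem{Wen} X.G. Wen, Phys. Rev. Lett. {\bf 64}, 2206 (1990).

\bibitem{KFP} C.L. Kane, M.P.A. Fisher and J. Polchinski, Phys. Rev. Lett.
{\bf 72}, 4129 (1994).

\bibitem{Bid} A. Bid {\it et al.}, Nature {\bf 466}, 585 (2010).

\bibitem{KF95} C.L. Kane and M.P.A. Fisher, Phys. Rev. B {\bf 51}, 13449 (1995).

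\bibitem{Haldane} F.D.M. Haldane, Phys. Rev. Lett. {\bf 74}, 2090 (1995). The
threshold $\Delta=2$ quoted there refers to uniform, momentum conserving
tunnelling, and has a different origin from ours.

\bibitem{MooreWen} J.E. Moore and X.G. Wen, Phys. Rev. B {\bf 57}, 10138 (1998).

\bibitem{PGM} I.V. Protopopov, Y. Gefen and A.D. Mirlin, Ann. Phys. {\bf 385},
287 (2017). These authors reduce a disordered segment with $\Delta=1$ to a
single rotation, and show that the two-terminal conductance with leads can then
range from $4/3$ down to $1/3$. In this letter $G$ is always the Kubo conductance
of an infinite edge, as in Ref.~\cite{KFP}.

\bibitem{Bollmann} See, for example, S. Bollmann, A. Haller, T.L. Schmidt,
J.I. V\"ayrynen and E.J. K\"onig, arXiv:2610.22348.

\bibitem{Pollet} L. Pollet, N.V. Prokof'ev and B.V. Svistunov, Phys. Rev. B
{\bf 89}, 054204 (2014).

\bibitem{Yao} Z. Yao, L. Pollet, N. Prokof'ev and B. Svistunov, New J. Phys.
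{\bf 18}, 045018 (2016).

\bibitem{Altman} E. Altman, Y. Kafri, A. Polkovnikov and G. Refael, Phys. Rev.
Lett. {\bf 93}, 150402 (2004).

\bibitem{Chamon} C. de C. Chamon and E. Fradkin, Phys. Rev. B {\bf 56}, 2012
(1997).

\bibitem{Ponomarenko} V.V. Ponomarenko and D.V. Averin, cond-mat/0406618.

\bibitem{statistics} The propagator of $\phi_\pm$ also contains a term
$\mp(\pi/\omega)\,{\rm sgn}\,x$, which encodes the equal time commutator. This
term cancels in $D_{\rho\theta}$. In $D_{\theta\theta}$ it is a step of $2\pi i$
in imaginary time, which has no effect on $e^{i\theta}$. Dropping it amounts to
defining $\theta(x)$ as the time integral of the local neutral current, with
$\theta(0)$ the mean of $\theta(0^\pm)$ and ${\rm sgn}\,0=0$.

\bibitem{Giamarchi} T. Giamarchi and H.J. Schulz, Phys. Rev. B {\bf 37}, 325
(1988).

\bibitem{Schmid} A. Schmid, Phys. Rev. Lett. {\bf 51}, 1506 (1983).

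\bibitem{KF92} C.L. Kane and M.P.A. Fisher, Phys. Rev. B {\bf 46}, 15233 (1992).

\bibitem{Guinea} F. Guinea, Phys. Rev. B {\bf 32}, 7518 (1985).

\bibitem{Schulz} U. Schulz, J. Villain, E. Br\'ezin and H. Orland, J. Stat.
Phys. {\bf 51}, 1 (1988).

\bibitem{smear} With the cutoff, the weight $e^{-\omega|x|/u}$ in $F$ is smeared
over the length $a$. It remains real, and the second term of (\ref{exact}) is
multiplied by a positive factor which tends to 1 as $\omega/\Lambda\to0$.

\end{thebibliography}

\end{document}
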